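\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Fop}{\mathbf{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The positivity threshold for clamped elliptic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ellipses for which the Boggio--Hadamard conjecture is true,
that is, for which the Green function of the clamped plate is positive.
Garabedian showed in 1951 that the Green function may change sign, while
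positivity has been known for an unspecified range of small eccentricities.
We prove that the Green function is positive if and only if the ratio of the
axes is at most $\rho_*=1.59329\ldots$, a number given by the first zero of an
explicit series. On the critical ellipse, positivity degenerates at exactly
one pair of boundary points, the ends of the major axis. The main step is a
monotonicity theorem with respect to the eccentricity, which comes from
Hadamard's variational formula and M\"obius invariance. We also find that an
ellipse is the outer one of two nested nodal loops of a biharmonic polynomial
precisely when its axis ratio exceeds $\rho_*$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
We identify the plane with $\mathbb C$. The Laplacian is denoted by $\Delta$,
area measure by $\diff A$, and arc length by $\diff s$. We write $\mathrm n$
for the exterior unit normal of a domain, and a dot for the real inner product
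of plane vectors. The \emph{axis ratio} $\rho\ge1$ of an ellipse is its major
axis divided by its minor axis.

\subsection{The Boggio--Hadamard conjecture}
The deflection $u$ of a clamped plate $\Omega$ under a load $f$ solves
\[
\Delta^2u=f\quad\text{in }\Omega,\qquad
u=\partial_{\mathrm n}u=0\quad\text{on }\partial\Omega.
\]
Every nonnegative load gives a nonnegative deflection if and only if the Green
function $\Gamma$ of this problem is nonnegative. This is the case for a disk
\cite{Bog}, and it was expected to be so for all convex domains \cite{Had}.
Duffin \cite{Duf} disproved this for a strip, and Garabedian \cite{Gar} for an
ellipse. In the other direction, positivity survives small smooth
perturbations of the disk, by the work of Grunau and Sweers \cite{GS} and
Sassone \cite{Sas}. For the lima\c cons, whose Green functions are available
in closed form, the exact range of positivity was found by Dall'Acqua and
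Sweers \cite{DS}. The book \cite{GGS} surveys the subject.

\subsection{The case of the ellipse}
Garabedian observed that if $\Gamma\ge0$, then the harmonic Bergman kernel is
nonpositive at each pair of distinct boundary points, and he tested this
condition at the two ends of the major axis. Numerically, this test first
fails at $\rho\approx1.5933$ (see \cite{HJS}). For more eccentric ellipses,
polynomial counterexamples were given by Shapiro and Tegmark \cite{ST}; see
also \cite{RG}. These results leave the following question open.

\begin{prob}\label{prob}
For which axis ratios is the Green function of an ellipse positive?
\end{prob}

Garabedian's test is only a necessary condition, and to our knowledge no
explicit range of positivity has been established. Nor does the test exclude
all larger ratios, since the tested quantity oscillates as $\rho$ grows. We
solve Problem \ref{prob} completely: the Green function is positive up to and
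including the first zero $\rho_*=1.59329\ldots$ of the tested quantity, and
it changes sign for every $\rho>\rho_*$ (see Theorem \ref{thm-main}).

\subsection{Remarks on the method}
The normal velocities of the M\"obius motions of an ellipse span a hyperplane
in the space of trigonometric polynomials of degree three, and a change of
eccentricity supplies the missing direction. By inserting nonnegative
velocities in Hadamard's formula, we find where and in which direction a
boundary zero can appear. This reduces the proof of positivity to a single
ellipse. There we need the numerical values of finitely many explicit rational
functions at rational points. These values are listed in Section
\ref{sec-crit}, together with bounds for all the truncation errors.

\section{The boundary kernel and Hadamard's variational formula}

\subsection{Some additional notation}
For $0\le q<1$, we put
\[
\gamma(\theta):=\e^{\imag\theta}+q\e^{-\imag\theta},\qquad
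\nu(\theta):=\e^{\imag\theta}-q\e^{-\imag\theta},
\]
and let $\Omega=\Omega_q$ be the domain bounded by the curve $\gamma$. Its
axis ratio is $\rho=(1+q)/(1-q)$, and $\mathrm n\,\diff s=\nu\,\diff\theta$
on its boundary. We have $\Omega=\{\psi>0\}$, where
\[
\psi(z):=1-\frac{(\re z)^2}{(1+q)^2}-\frac{(\im z)^2}{(1-q)^2}.
\]
Throughout the paper,
\[
r:=q^2,\quad p:=1+r,\quad m:=1-r,\quad a_k:=1-q^{2k},\quad b_k:=kmq^{k-1}.
\]

\subsection{Kernels derived from the Green function}
Let $\Gamma=\Gamma_q$ be the Green function of $\Omega_q$. For $z\ne\zeta$,
we put
\[
H(z,\zeta):=\Delta_\zeta\Gamma(z,\zeta),\qquad
K(z,\zeta):=\Delta_z\Delta_\zeta\Gamma(z,\zeta).
\]
We shall use the following standard facts (see \cite{Kra} and Chapter 4 of
\cite{GGS}). The function $\Gamma$ is symmetric, and it is smooth on
$\bar\Omega\times\bar\Omega$ off the diagonal. By elliptic regularity, the
smoothness is joint with the parameter $q$. For each $q$, we have
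\begin{equation}\label{eq-est}
|H(z,\zeta)|\le C\log\frac{8}{|z-\zeta|},\qquad
|K(z,\zeta)|\le\frac{C}{|z-\zeta|^2}.
\end{equation}
If $u$ is biharmonic, smooth on $\bar\Omega$, and zero on $\partial\Omega$,
then Green's formula gives
\begin{equation}\label{eq-green}
u(z)=-\int_{\partial\Omega}H(z,w)\,\partial_{\mathrm n}u(w)\,\diff s(w),
\qquad z\in\Omega.
\end{equation}
Finally, let $Q$ be the reproducing kernel for the harmonic functions in
$L^2(\Omega)$. Then $K=-Q$ off the diagonal \cite{Gar}.

By the boundary conditions, the quotient $H(z,w)/\psi(z)^2$ extends
continuously to $z\in\partial\Omega\setminus\{w\}$, where it equals
$K(z,w)/(2|\nabla\psi(z)|^2)$. The same relation holds between $\Gamma$ and
$H$. Hence
\begin{equation}\label{eq-impl}
\Gamma\ge0\ \text{ on }\Omega\times\Omega\implies
H\ge0\ \text{ on }\Omega\times\partial\Omega\implies
K\ge0\ \text{ on }\partial\Omega\times\partial\Omega.
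\end{equation}

\begin{defn}
The \emph{boundary kernel} is the function
$\mathcal K_q(\theta,\varphi):=K(\gamma(\theta),\gamma(\varphi))$, defined
for $\theta\not\equiv\varphi$ modulo $2\pi$. We say that $q$ is
\emph{admissible} if $\mathcal K_q\ge0$ everywhere.
\end{defn}

\subsection{Variation along M\"obius images of ellipses}
Hadamard's formula \cite{Had} says that if a smooth domain is deformed
smoothly with exterior normal velocity $V$, then the derivative of
$\Gamma(z,\zeta)$ equals
$\int_{\partial\Omega}H(z,w)H(\zeta,w)V(w)\,\diff s(w)$. Moreover, if $\phi$
is a M\"obius map with its pole outside $\bar\Omega$, then the Green function
of $\phi(\Omega)$ at $(\phi(z),\phi(\zeta))$ equals
$|\phi'(z)\phi'(\zeta)|\,\Gamma(z,\zeta)$ (see \cite{Loe}).

Let $F$ be a complex polynomial of degree at most two, and let $c$ be real
(with $c=0$ if $q=0$). The flow $\phi_\epsilon$ of the vector field $F$
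consists of M\"obius maps. If we apply the two formulae to the domains
$\phi_\epsilon(\Omega_{q+c\epsilon})$, we obtain
\begin{equation}\label{eq-var}
\int_0^{2\pi}H(z,\gamma(\vartheta))H(\zeta,\gamma(\vartheta))P(\vartheta)\,
\diff\vartheta=(c\,\partial_q-\Fop_z-\Fop_\zeta)\Gamma(z,\zeta)
\end{equation}
for $z,\zeta\in\Omega$, where $\Fop:=F\cdot\nabla-\re F'$ and
\begin{equation}\label{eq-P}
P(\vartheta):=\re\big[\big(F(\gamma(\vartheta))+c\,\e^{-\imag\vartheta}\big)
\overline{\nu(\vartheta)}\big].
\end{equation}
We note for later use that
\begin{equation}\label{eq-comm}
\Delta\Fop u=(F\cdot\nabla+\re F')\Delta u-2(\nabla\re F')\cdot\nabla u.
\end{equation}

\begin{lem}\label{lem-trig}
$(0<q<1)$ Every real trigonometric polynomial $P$ of degree at most three has
the form \eqref{eq-P}, with $c$ equal to the coefficient of $\cos2\vartheta$
in $P$.
\end{lem}

\begin{proof}
For $c=0$, the choices $F=1,\imag,z,\imag z$ give $(1-q)\cos\vartheta$,
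$(1+q)\sin\vartheta$, $m$, and $2q\sin2\vartheta$. The choices
$F=z^2,\imag z^2$ give $-q(1-q)\cos3\vartheta$ and $q(1+q)\sin3\vartheta$,
plus terms of degree one. Finally, $F=0$ and $c=1$ give $\cos2\vartheta-q$.
\end{proof}

\section{Main results}

\subsection{The critical axis ratio}
We introduce the series
\begin{equation}\label{eq-S}
S(q):=\frac14+\sum_{k=1}^{+\infty}(-1)^kk\,\frac{b_k+2q^k(1-q^k)}{a_k+b_k},
\qquad 0\le q<1.
\end{equation}

\begin{thm}[The threshold theorem]\label{thm-main}
The function $S$ has a smallest positive zero $q_*$, and
$0.22877943<q_*<0.22877945$. Put
\[
\rho_*:=\frac{1+q_*}{1-q_*}=1.59329\ldots.
\]
If an ellipse has axis ratio $\rho\le\rho_*$, its Green function is strictly
positive in the interior. If $\rho>\rho_*$, the Green function changes sign.
\end{thm}

Most of the work goes into the corresponding statement on the boundary.

\begin{thm}\label{thm-K}
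{\rm(a)} If $0\le q<q_*$, then $\mathcal K_q>0$ everywhere.

\noindent{\rm(b)} If $q=q_*$, then $\mathcal K_q\ge0$, with equality exactly
when the two points are the ends of the major axis.

\noindent{\rm(c)} If $q_*<q<1$, then $\mathcal K_q$ assumes negative values.
\end{thm}

\subsection{Nested nodal loops}
Nadirashvili and Logunov asked whether a nodal loop of a biharmonic function
can enclose another one. This can happen, and G\'omez-Serrano, Koirala, and
Logunov \cite{GKL} construct nests of arbitrary depth. They also explain how
positivity on the domain inside the outer loop obstructs such a nest. For
ellipses, this turns out to be the only obstruction.

\begin{cor}\label{cor-nest}
Let an ellipse have axis ratio $\rho$. There exists a real biharmonic
polynomial whose zero set is nonsingular and contains both the ellipse and a
loop inside it, if and only if $\rho>\rho_*$.
\end{cor}

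The proofs of these three statements are completed in Section \ref{sec-end}.

\section{The harmonic Bergman kernel of an ellipse}

\subsection{The orthogonal expansion}
We follow Garabedian \cite{Gar}. Let $u_k$ be the polynomial of degree $k-1$
given by
\[
u_k(t+q/t)=\frac{t^k-q^kt^{-k}}{t-q/t},\qquad k=1,2,3,\ldots.
\]
It has the primitive $(t^k+q^kt^{-k})/k$. With $t=\e^{\imag\theta}$ and
$j\le k$, Green's formula gives
\begin{align*}
\int_\Omega u_j\bar u_k\,\diff A&=\frac1{2k}\int_0^{2\pi}
(t^j-q^jt^{-j})(t^{-k}+q^kt^k)\,\diff\theta=\frac{\pi a_k}{k}\delta_{jk},\\
\int_\Omega u_ju_k\,\diff A&=\frac12\int_0^{2\pi}
(qt+t^{-1})\,u_j\,(t^k-q^kt^{-k})\,\diff\theta=\frac{\pi b_k}{k}\delta_{jk}.
\end{align*}
In the second line, we used that the extreme terms of the Laurent polynomial
$(qt+t^{-1})u_j$ are $qt^j$ and $q^{j-1}t^{-j}$. The harmonic polynomials are
dense among the harmonic functions in $L^2(\Omega)$, so that
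\begin{equation}\label{eq-Q}
\frac\pi2Q(z,\zeta)=\sum_{k\ge1}\frac{k\re u_k(z)\re u_k(\zeta)}{a_k+b_k}
+\sum_{k\ge2}\frac{k\im u_k(z)\im u_k(\zeta)}{a_k-b_k}.
\end{equation}
When both points lie on the boundary, we take the limit along confocal
ellipses, which amounts to Abel summation. In particular,
\begin{equation}\label{eq-QS}
\tfrac\pi2(1-q)^2\,Q(\gamma(0),\gamma(\pi))=S(q).
\end{equation}

\subsection{A rapidly convergent formula}
It is convenient to work with the function
\[
N:=-\tfrac\pi2|\nu(\theta)\nu(\varphi)|^2\,\mathcal K_q(\theta,\varphi),
\]
so that $q$ is admissible if and only if $N\le0$. We put
$\delta:=\theta-\varphi$, $\sigma:=\theta+\varphi$, and
\begin{gather*}
x:=\cos\delta,\qquad y:=\cos\sigma,\qquad X:=px-2qy,\qquad Y:=py-2qx,\\
h:=1-x,\qquad v:=2qy,\qquad d:=p-v.
\end{gather*}
The point $(x,y)$ runs through all of $[-1,1)\times[-1,1]$, and the two ends
of the major axis correspond to $(-1,-1)$. For $k\ge2$, let
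\[
\alpha_k:=\frac{ka_k}{a_k^2-b_k^2},\qquad
\beta_k:=\frac{kb_k}{a_k^2-b_k^2},\qquad
\epsilon_k:=\alpha_k-k=\frac{k(b_k^2+q^{2k}a_k)}{a_k^2-b_k^2}.
\]
Finally, we write $T_k$ for the Chebyshev polynomials, and define
\begin{align*}
\Phi_k:={}&T_{k-1}(x)+rT_{k+1}(x)-2qyT_k(x)-2q^kXT_k(y)\\
&-b_k\big[T_{k-1}(y)+rT_{k+1}(y)-2qxT_k(y)\big],\\
R_k:={}&\epsilon_k\Phi_k
+q^{2k}\alpha_k\big[rT_{k-1}(x)+T_{k+1}(x)-2qyT_k(x)\big]\\
&+2q^k\beta_kY\big[T_k(x)-q^kT_k(y)\big].
\end{align*}

\begin{prop}\label{prop-N}
We have $N=M+\Pi+\sum_{k\ge3}R_k$, where
\begin{align*}
M:={}&\frac{3p}2-\frac d{2h}-\frac{2m^2}{d}
-h\Big(\frac{2m^4}{d^3}-\frac{4pm^2}{d^2}+\frac{p^2+m^2}{d}\Big),\\
\Pi:={}&\frac m2-mr+(8r-12r^2)x+\frac{2r^2}m(x^2+4x^3)\\
&-\Big(4r-6r^2+\frac{2r^2x+8rx^2}m\Big)v
+\frac{r^2+(16r-12r^2)x}{2m}\,v^2-2rv^3.
\end{align*}
\end{prop}

\begin{proof}
For $k\ge2$, the two terms of index $k$ in \eqref{eq-Q} add up to
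\[
\alpha_k\re\big[u_k(z)\overline{u_k(\zeta)}\big]
-\beta_k\re\big[u_k(z)u_k(\zeta)\big].
\]
Put $\nu_k(\theta):=\nu(\theta)u_k(\gamma(\theta))
=\e^{\imag k\theta}-q^k\e^{-\imag k\theta}$. Then
\[
\nu_k(\theta)\overline{\nu_k(\varphi)}
=(1+q^{2k})\cos k\delta-2q^k\cos k\sigma+\imag a_k\sin k\delta,
\]
and $\nu_k(\theta)\nu_k(\varphi)$ is the same expression with $\delta$ and
$\sigma$ interchanged. For $k=1$, these products are $X+\imag m\sin\delta$
and $Y+\imag m\sin\sigma$. The contribution of the index $k\ge2$ to $N$ is
therefore
\begin{multline*}
\alpha_k\big\{[(1+q^{2k})\cos k\delta-2q^k\cos k\sigma]X
+a_km\sin k\delta\sin\delta\big\}\\
-\beta_k\big\{[(1+q^{2k})\cos k\sigma-2q^k\cos k\delta]Y
+a_km\sin k\sigma\sin\sigma\big\}.
\end{multline*}
This equals $k\Phi_k+R_k$, because $a_k\beta_k=b_k\alpha_k$ and
\[
\Phi_k=X\cos k\delta+m\sin k\delta\sin\delta-2q^kX\cos k\sigma
-b_k(Y\cos k\sigma+m\sin k\sigma\sin\sigma).
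\]
Next, the Abel sum of $\sum_{k\ge1}k\e^{\imag k\delta}$ is $-1/(2h)$, while
\begin{gather*}
\sum_{k\ge1}kq^k\cos k\sigma=\frac{q(py-2q)}{d^2},\qquad
\sum_{k\ge1}k^2q^k\cos k\sigma=\frac{qm(py-4q+2qy^2)}{d^3},\\
\sum_{k\ge1}k^2q^k\sin k\sigma=\frac{q(p^2-8r+2pqy)\sin\sigma}{d^3}.
\end{gather*}
After the substitution $2qy=p-d$, these formulae give
$\sum_{k\ge1}k\Phi_k=M$. The terms with $k\le2$ in \eqref{eq-Q} add up to
$(1+4x)/(2m)$, so it remains to check that
\[
\Pi=\frac{1+4x}{2m}\,|\nu(\theta)\nu(\varphi)|^2-\Phi_1-2\Phi_2.
\]
This follows from the expansions
\begin{align*}
|\nu(\theta)\nu(\varphi)|^2&=m^2+4rx^2-2pxv+v^2,\\
\Phi_1&=mr+2rx^2-(1+2r)xv+\tfrac12pv^2,\\
\Phi_2&=4rx^3+(1-5r+6r^2)x+(2r-3r^2-2x^2)v+(1-3r)xv^2+rv^3.\qedhere
\end{align*}
\end{proof}

We record some consequences. The function $hN$ is real-analytic in $(x,y,q)$
on $[-1,1]^2\times[0,\frac14]$, and it equals $-d/2<0$ for $x=1$. Moreover,
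$N$ is the sum of a function affine in $y$ and a function affine in $x$. In
particular, we may write $R_k=R_k'+R_k''$, where $R_k'$ collects the terms
that contain a Chebyshev polynomial of $x$. Then $R_k'$ has degree at most
$k+1$ in $x$ and is affine in $y$, and the reverse holds for $R_k''$.

\begin{lem}\label{lem-R}
$(k\ge3)$ For complex $q$ with $|q|\le\frac14$, and for $x,y\in[-1,1]$, we
have $|R_k'|+|R_k''|\le5k^3|q|^{2k-2}$.
\end{lem}

\begin{proof}
We have $|X|,|Y|\le\frac{25}{16}$ and
$|b_k|\le\frac{17}{16}k|q|^{k-1}<0.2$. Hence $|a_k^2-b_k^2|>0.95$, so that
\[
|\epsilon_k|\le1.2\,k^3|q|^{2k-2},\qquad|\alpha_k|\le1.1\,k,\qquad
|\beta_k|\le1.2\,k^2|q|^{k-1}.
\]
The moduli of the terms of $\Phi_k$ add up to less than $2$, and the assertion
follows by adding the bounds for the terms of $R_k$.
\end{proof}

\section{The dependence on the eccentricity}

\subsection{The location of boundary zeros}
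The following lemma is the key to the monotonicity.

\begin{lem}\label{lem-horn}
$(0<q\le\frac14)$ Suppose that $q$ is admissible and that
$\mathcal K_q(\theta,\varphi)=0$. Then
\[
y^2>2(1+x)\qquad\text{and}\qquad y\,\partial_q\mathcal K_q(\theta,\varphi)>0.
\]
\end{lem}

\begin{proof}
For $-1\le\tau\le1$, we consider
\[
P(\vartheta):=\big(\cos(\vartheta-\tfrac\sigma2)-\cos\tfrac\delta2\big)^2
\big(1+\tau\cos(\vartheta+\tfrac\sigma2)\big).
\]
This is a nonnegative trigonometric polynomial of degree at most three, which
vanishes at least doubly at $\theta$ and at $\varphi$. The coefficient of
$\cos2\vartheta$ in $P$ is
\[
c=\tfrac12y-\tau\cos\tfrac\delta2.
\]
We choose $F$ by Lemma \ref{lem-trig}, apply $\Delta_z\Delta_\zeta$ to
\eqref{eq-var}, and let $z\to\gamma(\theta)$ and $\zeta\to\gamma(\varphi)$
along the normals. In the integral, the convergence is dominated, by
\eqref{eq-est} and the double zeros of $P$. On the right-hand side we use
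\eqref{eq-comm}. Its last term contributes nothing in the limit, because of
the boundary conditions, and the multiples of $K$ vanish by assumption. Since
$\partial_q\gamma(\theta)=\e^{-\imag\theta}$, the chain rule gives
\begin{multline*}
\int_0^{2\pi}\mathcal K_q(\theta,\vartheta)\mathcal K_q(\varphi,\vartheta)
P(\vartheta)\,\diff\vartheta=c\,\partial_q\mathcal K_q(\theta,\varphi)\\
-\big(F(\gamma(\theta))+c\,\e^{-\imag\theta}\big)\cdot\nabla_zK
-\big(F(\gamma(\varphi))+c\,\e^{-\imag\varphi}\big)\cdot\nabla_\zeta K.
\end{multline*}
The two vectors in the second line are tangent to the boundary, as
$P(\theta)=P(\varphi)=0$. The boundary kernel has a minimum at
$(\theta,\varphi)$, so the second line vanishes.

The integrand is nonnegative. By Proposition \ref{prop-N}, each of its kernel
factors is real-analytic except for a genuine pole, so the integral is
positive. Thus $c\,\partial_q\mathcal K_q(\theta,\varphi)>0$ for all
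$\tau\in[-1,1]$. In particular, $c$ never vanishes, which means that
$y^2>4\cos^2\frac\delta2=2(1+x)$. The choice $\tau=0$ gives the second
assertion.
\end{proof}

Lemma \ref{lem-horn} confines the zeros to two regions, one with $y>0$ and one
with $y<0$. The next estimate will rule out the first region.

\begin{lem}\label{lem-minor}
$(0<q\le\frac14)$ We have $\partial_yN<0$ for $-1\le x\le-\frac12$ and
$0\le y\le1$.
\end{lem}

\begin{proof}
We work with $\partial_v=(2q)^{-1}\partial_y$. Note that $\frac32\le h\le2$.

\medskip
\noindent\textsc{Step 1}. \emph{We have $\partial_v(M+\Pi)<-0.33$.}
Put $s:=m^2/(pd)$ and $s_0:=m^2/p^2$, so that $s\ge s_0>\frac79$. Then
\[
\partial_vM=\frac1{2h}-g(s),\qquad
g(s):=\frac{s^2}{s_0^2}\big[2s_0+h(6s^2-8s+1+s_0)\big].
\]
The derivative $g'(s)$ has the sign of $4s_0+h(24s^2-24s+2+2s_0)$, which
exceeds $3.1-0.6h>0$. So $g(s)\ge g(s_0)$. Next, the terms of $\partial_v\Pi$
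that contain $v$ are nonpositive, and hence
\[
\partial_v\Pi\le-4r+6r^2+2r^2/m-8rx^2\le-3.4r-8r(h-1)^2.
\]
With $t:=1-s_0=4r/p^2$, we arrive at
\[
\partial_v(M+\Pi)\le\frac1{2h}-2+2t+ht(5-6t)-3.4r-8r(h-1)^2.
\]
The right-hand side increases with $r\in[0,\frac1{16}]$, since
$\diff t/\diff r>3.1$ and $2+h(5-12t)>5.5$. We put $r=\frac1{16}$ and use that
$\frac1{2h}\le\frac7{12}-\frac h6$. The resulting bound is less than
\[
-0.5398+0.6464(h-1)-\tfrac12(h-1)^2<-0.33.
\]

\noindent\textsc{Step 2}. \emph{We have $\sum_{k\ge3}\partial_vR_k<0.32$.}
Differentiation gives
\begin{align*}
\partial_vR_k={}&-(\epsilon_k+q^{2k}\alpha_k-pq^{k-1}\beta_k)\,T_k(x)\\
&-\frac{\epsilon_kb_k}{2q}\big[T_{k-1}'(y)+rT_{k+1}'(y)-2qxT_k'(y)\big]\\
&-q^{k-1}\epsilon_k\,\partial_y[XT_k(y)]-q^{2k-1}\beta_k\,\partial_y[YT_k(y)].
\end{align*}
We have $\epsilon_k\ge b_k\beta_k\ge pq^{k-1}\beta_k$ and $|T_k'|\le k^2$. So,
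with $L_k:=(1+q)^2k^2$, the four terms are at most
\[
\epsilon_k+q^{2k}\alpha_k,\qquad\frac{\epsilon_kb_kL_k}{2q},\qquad
q^{k-1}\epsilon_k(2q+L_k),\qquad q^{2k-1}\beta_k(p+L_k).
\]
For $k=3$, we replace the second bound by $3\epsilon_3b_3$. This is allowed,
because the bracket then equals
\[
4y+r(32y^3-16y)-2qx(12y^2-3)\ge-6q.
\]
All these bounds increase with $q$. For $q=\frac14$, we have
\begin{gather*}
\epsilon_3<0.09646,\quad\epsilon_4<0.01385,\quad\epsilon_5<0.00169,\quad
\epsilon_6<0.00019,\\
\beta_3<0.545,\quad\beta_4<0.236,
\end{gather*}
and the remaining coefficients are estimated in the proof of Lemma
\ref{lem-R}. The four sums over $k\ge3$ are then less than $0.114$, $0.095$,
$0.095$, and $0.009$, respectively. Their total is less than $0.32$, and the
lemma follows.
\end{proof}

\subsection{Monotonicity}
We combine the two lemmas.

\begin{prop}\label{prop-mono}
$(0<q\le\frac14)$ If $q$ is admissible, then $\mathcal K_{q'}>0$ everywhere
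for all $q'\in[0,q)$.
\end{prop}

\begin{proof}
A zero of $\mathcal K_q$ is a maximum point of $N$, and it has $x<-\frac12$
and $y\ne0$ by Lemma \ref{lem-horn}. If $y>0$, maximality gives
$\partial_yN\ge0$, contrary to Lemma \ref{lem-minor}. So $y<0$, and Lemma
\ref{lem-horn} shows that $\partial_q(hN)>0$ at this point.

This applies to every zero of $hN$ in the compact square $[-1,1]^2$, since
there are none with $x=1$. Hence $hN<0$ on the whole square for all parameters
slightly smaller than $q$. The admissible parameters in $[0,\frac14]$ form a
closed set, and the same argument applies to each positive one. It follows
that all of $[0,q]$ is admissible.

If $\mathcal K_{q'}$ had a zero for some $q'\in(0,q)$, then $hN$ would be
positive there for parameters slightly larger than $q'$, which is impossible.
For $q'=0$, we have $N=-1/(2h)<0$.
\end{proof}

\section{The critical ellipse}\label{sec-crit}

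\subsection{A zero of the series $S$}
Let $q_0:=0.22877944$ and $I:=[q_0-10^{-8},q_0+10^{-8}]$. The term of index
$k$ in \eqref{eq-S} has modulus at most $2k^2q^{k-1}$, so the terms with
$k>24$ contribute less than $10^{-12}$ on $I$. Summation of the first $24$
terms gives
\[
S(q_0-10^{-8})<-5\cdot10^{-10},\qquad S(q_0+10^{-8})>4\cdot10^{-10}.
\]
We fix a zero $q_*\in I$ of $S$. That it is the smallest positive zero will be
seen in Section \ref{sec-end}. By \eqref{eq-QS}, we have $N(-1,-1)=0$ for
$q=q_*$.

\subsection{The Taylor coefficients of a truncation}
We consider the rational function
\[
N^\flat:=M+\Pi+R_3+\cdots+R_7.
\]
For $q=q_0$, substitution into the formulae of Proposition \ref{prop-N} gives
the following values at $(x,y)=(-1,-1)$:
\begin{equation}\label{eq-first}
\partial_xN^\flat=-0.00164,\qquad\partial_yN^\flat=-0.00171,\qquad
\partial_x\partial_yN^\flat=-0.01269.
\end{equation}
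(For instance, the contributions of $M$, of $\Pi$, and of the $R_k$ to
$\partial_xN^\flat$ are $-0.05008$, $0.13084$, and $-0.08240$. For
$\partial_yN^\flat$, they are $0.10683$, $-0.14074$, and $0.03220$.) The next
table lists higher Taylor coefficients for $q=q_0$, \emph{multiplied by}
$-10^5$. The last row makes sense because the singular term $-d/(2h)$ is
affine in $y$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|rrrrrrr}
&n=2&3&4&5&6&7&8\\\hline
\partial_x^nN^\flat(-1,-1)/n!&653&1184&1227&895&542&286&144\\
\partial_x^nN^\flat(-1,1)/n!&4433&3134&1024&653&148&139&55\\
\partial_y^nN^\flat(-1,-1)/n!&697&1242&1304&944&533&259&115\\
\partial_y^nN^\flat(1,-1)/n!&4505&2993&1046&311&93&28&8
\end{array}
\]
In \eqref{eq-first} and in the table, the rounding error is at most one unit
in the last place.

\begin{lem}\label{lem-flat}
$(q\in I)$ The three derivatives in \eqref{eq-first} are less than $-0.0015$.
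Moreover, $\partial_x^2N^\flat<-0.012$ and $\partial_y^2N^\flat<-0.012$ on
$[-1,1)\times[-1,1]$.
\end{lem}

\begin{proof}
We first control the variation of the listed coefficients over $I$. They are
holomorphic functions of $q$ in the disk $|q-q_0|\le0.02$, which lies in
$|q|<\frac14$. In this disk, the contribution of $M+\Pi$ to each of them has
modulus less than $20$. This is seen by adding the moduli of the terms, since
$|m|,|p|\le\frac{17}{16}$, and $|d|>1.45$ at $y=-1$. As for the $R_k$, we use
Markov's inequality (see \cite{Riv}): if a polynomial of degree $j$ is bounded
by $1$ on $[-1,1]$, then its $n$-th derivative is bounded there by
$T_j^{(n)}(1)$. For $j=4,\ldots,8$, the maximum of $T_j^{(n)}(1)/n!$ over $n$
equals $40$, $140$, $448$, $1680$, and $5632$. By Lemma \ref{lem-R}, the
contribution of $R_3+\cdots+R_7$ has modulus less than $40$. Cauchy's estimate
now shows that on $I$, each coefficient differs from its value at $q_0$ by
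less than $4\cdot10^{-5}$. This gives the first assertion, and it shows that
all the tabulated coefficients remain negative.

For $n\ge9$, only $M$ contributes. In the first two rows, the coefficient is
then $-2^{-n-2}d<0$. In the last two rows, it is
\[
-\frac{(2q)^n}{(1+q)^{2n+2}}\Big\{2m^2+h\big[p^2+m^2
+(n+1)(1-q)^2\big((n+2)(1-q)^2-4p\big)\big]\Big\},
\]
with $h=2$ or $h=0$. This is negative, since $11(1-q)^2>4p$ on $I$. The four
Taylor series, in powers of $1+x$ or $1+y$, converge on the intervals in
question. Keeping only the terms with $n=2$, we obtain
\[
\partial_x^2N^\flat(x,\pm1)<-0.012,\qquad\partial_y^2N^\flat(\pm1,y)<-0.012.
\]
The proof is finished, as $\partial_x^2N^\flat$ is affine in $y$ and
$\partial_y^2N^\flat$ is affine in $x$.
\end{proof}

\subsection{Admissibility at the threshold}
We now restore the omitted terms.

\begin{prop}\label{prop-crit}
For $q=q_*$, we have $N\le0$, with equality only at $(x,y)=(-1,-1)$.
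\end{prop}

\begin{proof}
By Lemma \ref{lem-R} and Markov's inequality, the derivatives $\partial_x$,
$\partial_y$, and $\partial_x\partial_y$ of $N-N^\flat$ are bounded by
\[
\sum_{k\ge8}10k^3(k+1)^2q^{2k-2}<0.0006,
\]
while the derivatives $\partial_x^2$ and $\partial_y^2$ are bounded by
\[
\sum_{k\ge8}\tfrac53k^3(k+1)^4q^{2k-2}<0.007.
\]
So the five derivatives in Lemma \ref{lem-flat} stay negative when $N^\flat$
is replaced by $N$. We have $N(-1,-1)=0$, and $N$ is the sum of a function
affine in $y$ and a function affine in $x$. Taylor's formula therefore reads
\begin{multline*}
N(x,y)=(1+x)\,\partial_xN(-1,-1)+(1+y)\,\partial_yN(-1,-1)\\
+(1+x)(1+y)\,\partial_x\partial_yN(-1,-1)\\
+\int_{-1}^x(x-t)\,\partial_x^2N(t,y)\,\diff t
+\int_{-1}^y(y-t)\,\partial_y^2N(x,t)\,\diff t.
\end{multline*}
Each term is nonpositive, and one of the first two is negative unless
$x=y=-1$.
\end{proof}

\section{Ellipses with axis ratio at least $5/3$}

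In this section, $\frac14\le q<1$. We put
\[
\ell:=\log\frac1q\le\log4,\qquad\kappa:=\frac{\sinh\ell}{\ell},
\]
so that $1<\kappa<1.353$. We apply the Sommerfeld--Watson transformation to
\eqref{eq-Q}. It produces oscillating modes similar to those in Duffin's work
on the strip \cite{Duf}.

\subsection{The characteristic roots}
We begin by locating the exponents of the modes.

\begin{lem}\label{lem-roots}
The nonzero roots of $\sinh\lambda+\kappa\lambda=0$ are simple. They are
$\pm\lambda_j$ and $\pm\bar\lambda_j$ for $j\ge1$, where
$\lambda_j=\xi_j+\imag\eta_j$ satisfies
\begin{equation}\label{eq-roots}
0<\xi_j<\eta_j,\qquad(2j-1)\pi<\eta_j<(2j-\tfrac12)\pi,\qquad
\Big|\frac{\cosh\lambda_j+\kappa}{\cosh\lambda_j-1}-1\Big|
\le\frac2{|\lambda_j|}.
\end{equation}
Moreover, $2.22\le\xi_1\le2.62$, $4.13\le\eta_1\le4.25$,
$1.005<\arg\lambda_1<1.09$, and $\xi_1\ge1.83\,\ell$.
\end{lem}

\begin{proof}
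There are no nonzero roots on the coordinate axes. In the first quadrant, the
equation says that $\sinh\xi\cos\eta=-\kappa\xi$ and
$\cosh\xi\sin\eta=-\kappa\eta$, which places $\eta$ in one of the stated
intervals. In the corresponding closed half-strip, the roots are the fixed
points of
\[
\lambda\mapsto(2j-1)\pi\imag+\arsinh(\kappa\lambda).
\]
This map sends the half-strip into itself, with derivative bounded by
$(\pi^2-1)^{-1/2}$. So it has exactly one fixed point.

We have $\sinh\xi_j\le\kappa|\lambda_j|\le\cosh\xi_j$. The first inequality
excludes $\xi_j\ge\eta_j$. The second gives
$|\cosh\lambda_j-1|=\cosh\xi_j-\cos\eta_j\ge\kappa|\lambda_j|$. This proves
\eqref{eq-roots}, and it shows that the roots are simple.

On the rectangle $[2.22,2.62]\times[4.13,4.25]$, we have $4.68<|\lambda|<5$
and $1.005<\arg\lambda<1.09$, and
\[
|\arsinh(\kappa\lambda)-\log(2\kappa\lambda)|
\le\frac1{4(|\lambda|^2-1)}<0.012.
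\]
It follows that the map with $j=1$ preserves the rectangle, which thus
contains $\lambda_1$, and that $\xi_1>\log(2\kappa|\lambda_1|)-0.012$. The
last assertion of the lemma is now clear for $\ell\le1.2$. For $\ell\ge1.2$,
we have $\kappa>1.257$, and we obtain in turn $\xi_1>2.45$, $|\lambda_1|>4.8$,
and $\xi_1>2.249+\log\kappa$. The quotient $(2.249+\log\kappa)/\ell$ decreases
on $[1.2,\log4]$, and it exceeds $1.83$ at $\ell=\log4$.
\end{proof}

\subsection{Change of sign}
The first root dominates the boundary kernel away from the diagonal.

\begin{prop}\label{prop-large}
No $q$ with $\frac14\le q<1$ is admissible.
\end{prop}

\begin{proof}
By \eqref{eq-Q}, the number $-\mathcal K_q(\theta,\pi)$ is a positive multiple
of the Abel sum
\[
G(\theta):=\sum_{k\ge1}(-1)^{k-1}k\,
\frac{(\cosh k\ell-1)\cos\theta\cos k\theta
+\rho\sinh k\ell\,\sin\theta\sin k\theta}{\sinh k\ell+k\sinh\ell}.
\]
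We shall find $\theta\in[0,\pi-\ell]$ with $G(\theta)>0$.

\medskip
\noindent\textsc{Step 1}. \emph{Expansion in residues.} For $|\theta|<\pi$, we
integrate $\pi g(k)\cos k\theta/\sin\pi k$ around the rectangles
$|\re k|\le n+\frac12$, $|\im k|\le2\pi n/\ell$, where $g$ is one of the even
functions
\[
\frac{\cosh k\ell-1}{k(\sinh k\ell+k\sinh\ell)},\qquad
\frac{\sinh k\ell}{k^2(\sinh k\ell+k\sinh\ell)}.
\]
On these contours, $g=\mathrm O(1/n)$ and
$|\cos k\theta/\sin\pi k|\le C\e^{-(\pi-|\theta|)|\im k|}$. So the sum of all
the residues vanishes. We differentiate the two resulting identities with
respect to $\theta$, two and three times respectively, in the sense of
distributions. This removes the residues at $k=0$. With
$k_j:=\lambda_j/\ell$, we obtain $G=2\pi\ell^{-2}\sum_{j\ge1}\re Z_j$, where
\begin{gather*}
Z_j:=\frac{\lambda_j(\cosh\lambda_j-1)}{\cosh\lambda_j+\kappa}\,
\frac{B_j}{\sin\pi k_j},\\
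B_j:=\cos\theta\cos k_j\theta
+\rho\coth(\lambda_j/2)\sin\theta\sin k_j\theta.
\end{gather*}

\noindent\textsc{Step 2}. \emph{The first term dominates.} Let
$0\le\theta\le\pi-\ell$. We write
\[
B_1=(\cos\theta+\omega\sin\theta)\cos k_1\theta,\qquad
\omega:=\rho\coth(\lambda_1/2)\tan k_1\theta.
\]
For $\theta>0$, the argument of $\tan k_1\theta$ lies between $\arg k_1$ and
$\pi-\arg k_1$, because $\tan(a+\imag b)$ is a positive multiple of
$\sin2a+\imag\sinh2b$. The number $\coth(\lambda_1/2)$ has modulus at least
$\tanh(\xi_1/2)>0.8$, and the modulus of its argument is at most
$1/\sinh\xi_1<0.22$. Hence $0.78<\arg\omega<\pi-0.78$. It follows that
$\cos\theta+\omega\sin\theta$ lies in the closed upper half-plane, and has
modulus at least $0.38(|\cos\theta|+|\omega|\sin\theta)$.

For $0\le a\le b$, we have
\[
0.7\cosh b\le|\cos(a+\imag b)|\le\cosh b,\qquad
\sinh b\le|\sin(a+\imag b)|\le\sqrt2\sinh b.
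\]
Also, $|\coth(\lambda_j/2)|\le1$, since $\cos\eta_j<0$. So if we put
\[
E:=|\cos\theta|\cosh(\eta_1\theta/\ell)
+\rho\sin\theta\sinh(\eta_1\theta/\ell)>0,
\]
we find that
\[
|B_1|\ge\tfrac14E,\qquad
|B_j|\le\sqrt2\,\frac{\eta_j}{\eta_1}\,\e^{(\eta_j-\eta_1)\theta/\ell}E.
\]
For $j\ge2$, we have
$|\sin\pi k_1/\sin\pi k_j|\le1.01\,\e^{-\pi(\eta_j-\eta_1)/\ell}$. Together
with \eqref{eq-roots}, this gives
\[
\Big|\frac{Z_j}{Z_1}\Big|\le
\frac{\sqrt2\,\eta_j}{4.68}\cdot1.27\cdot1.43\cdot
\frac{4\sqrt2\,\eta_j}{4.13}\cdot1.01\,\e^{-(\eta_j-\eta_1)L}
\le\eta_j^2\,\e^{-(\eta_j-4.25)L},
\]
where $L:=(\pi-\theta)/\ell\ge1$. Since $\eta_j>(2j-1)\pi$, we conclude that
\begin{equation}\label{eq-dom}
\sum_{j\ge2}|Z_j|\le0.6\,|Z_1|\quad\text{on }[0,\pi-\ell],\qquad
\sum_{j\ge2}|Z_j|\le0.001\,|Z_1|\quad\text{at }\theta=0.
\end{equation}
For the second estimate, we used that $L>2.26$ at $\theta=0$.

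\medskip
\noindent\textsc{Step 3}. \emph{The phase of the first term.} A continuous
argument of $Z_1$ on $[0,\pi-\ell]$ is given by
\begin{multline*}
\chi(\theta):=(\pi-\theta)\frac{\xi_1}{\ell}+\arg\lambda_1-\frac\pi2
+\arg\frac{\cosh\lambda_1-1}{\cosh\lambda_1+\kappa}\\
+\arg\frac{1+\e^{2\imag k_1\theta}}{1-\e^{2\pi\imag k_1}}
+\arg(\cos\theta+\omega\sin\theta),
\end{multline*}
with principal values of the arguments. By \eqref{eq-roots}, the fourth term
has modulus less than $0.442$. The fifth has modulus less than $0.001$ at both
endpoints. The sixth lies in $[0,\pi]$ and vanishes at $\theta=0$. By Lemma
\ref{lem-roots}, then,
\[
\chi(0)>1.83\pi+1.005-\tfrac\pi2-0.443>\tfrac{3\pi}2+0.02,
\]
while
\[
\chi(\pi-\ell)<2.62+1.09+\tfrac\pi2+0.443<2\pi.
\]
If $\chi(0)\le2\pi$, then $\cos\chi(0)>0.01$, and \eqref{eq-dom} gives
$G(0)>0$. Otherwise, $\chi(\theta)=2\pi$ for some $\theta$ in the interval,
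and \eqref{eq-dom} gives $G(\theta)>0$.
\end{proof}

\section{From the boundary kernel to the Green function}\label{sec-end}

\subsection{The sign of the boundary kernel}
We collect the results of the last three sections.

\begin{proof}[Proof of Theorem \ref{thm-K}]
Part (b) is Proposition \ref{prop-crit}, and part (a) then follows from
Proposition \ref{prop-mono}. In view of \eqref{eq-QS}, part (a) also shows
that $q_*$ is the smallest positive zero of $S$. If some $q\in(q_*,\frac14]$
were admissible, Proposition \ref{prop-mono} would give $\mathcal K_{q_*}>0$,
contrary to (b). The remaining values of $q$ are covered by Proposition
\ref{prop-large}.
\end{proof}

\subsection{Propagation of positivity along chords}
We pass to the interior by a continuity argument, in the spirit of Grunau and
Robert \cite{GR}. To exclude interior zeros, we use dilations centered at a
boundary point.

\begin{prop}\label{prop-H}
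$(0\le q\le q_*)$ We have $H>0$ on $\Omega\times\partial\Omega$.
\end{prop}

\begin{proof}
For distinct $a,w\in\partial\Omega$, we put
\[
W(a,w):=K(a,w)\,(w-a)\cdot\mathrm n(w).
\]
By Theorem \ref{thm-K} and convexity, $W\ge0$, and $W(a,\cdot)$ has at most
one zero. As $hN$ is bounded, we have $W\le C_0$, with $C_0$ independent of
$q\in[0,q_*]$.

We use \eqref{eq-var} with $c=0$ and $F(z)=z-a$, apply $\Delta_\zeta$, and let
$\zeta\to a$ along the normal. By \eqref{eq-est} and \eqref{eq-comm}, we get
\[
-(z-a)\cdot\nabla_zH(z,a)=\int_{\partial\Omega}H(z,w)W(a,w)\,\diff s(w).
\]
Let $a+T(z-a)$ be the other end of the chord from $a$ through $z$, so that
$1<T\le4/|z-a|$. Since $H(\cdot,a)$ vanishes at that point, integration gives
\begin{equation}\label{eq-chord}
H(z,a)=\int_1^T\!\int_{\partial\Omega}H\big(a+t(z-a),w\big)W(a,w)\,
\diff s(w)\,\frac{\diff t}t.
\end{equation}

Let $J$ be the set of $q\in[0,q_*]$ for which $H\ge0$ on
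$\Omega\times\partial\Omega$. It is closed, and it contains $0$, because
$H(z,w)=(1-|z|^2)^2/(4\pi|z-w|^2)$ for the unit disk. For $q\in J$, we
actually have $H>0$. Indeed, if $H(z,a)=0$, then \eqref{eq-chord} forces
$H(z,\cdot)$ to vanish on $\partial\Omega$, which contradicts
\eqref{eq-green} with $u=\psi$. It remains to show that $J$ contains a
relative neighborhood of each $q_1\in J$ with $q_1<q_*$.

We fix $\varepsilon>0$ so small that
\[
C_0\int_{\{a\in\partial\Omega:\,|z-a|<\varepsilon\}}
\log\frac4{|z-a|}\,\diff s(a)\le\frac12
\]
for all $q\in[0,q_*]$ and $z\in\Omega_q$. For $q=q_1$, the function
$H(z,a)/\psi(z)^2$ is positive on the compact set where $z\in\bar\Omega$,
$a\in\partial\Omega$, and $|z-a|\ge\varepsilon$. For $z$ on the boundary, this
is Theorem \ref{thm-K}(a). By continuity, the same is true for $q$ near $q_1$.
For such $q$, let $H_-:=\max\{-H,0\}$ and
\[
\mu:=\sup_{z\in\Omega}\int_{\partial\Omega}H_-(z,a)\,\diff s(a),
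\]
which is finite by \eqref{eq-est}. From \eqref{eq-chord}, we get
$H_-(z,a)\le C_0\mu\log(4/|z-a|)$, while $H_-(z,a)=0$ for
$|z-a|\ge\varepsilon$. Integration in $a$ gives $\mu\le\mu/2$. So $\mu=0$,
that is, $q\in J$.
\end{proof}

\subsection{The proof of the threshold theorem}
The last step is the classical use of Hadamard's formula for star-shaped
domains (cf. \cite{Hed}).

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every ellipse is similar to some $\Omega_q$. The assertions about $q_*$ have
already been obtained. On the diagonal, we always have
$\Gamma(z,z)=\int_\Omega H(z,\cdot)^2\,\diff A>0$. So for $q>q_*$, the Green
function changes sign, by Theorem \ref{thm-K}(c) and \eqref{eq-impl}.

Let $q\le q_*$, and let $z,\zeta\in\Omega$ be distinct. By \eqref{eq-var} with
$c=0$ and $F(z)=z$, we have
\[
\frac{\diff}{\diff t}\big[t^{-2}\Gamma(tz,t\zeta)\big]
=-\frac m{t^3}\int_0^{2\pi}
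H(tz,\gamma(\vartheta))H(t\zeta,\gamma(\vartheta))\,\diff\vartheta,
\]
which is negative by Proposition \ref{prop-H}. We let $t$ increase from $1$
until one of the two points reaches the boundary, where $\Gamma$ vanishes. It
follows that $\Gamma(z,\zeta)>0$.
\end{proof}

\subsection{Nodal loops}
We finally turn to the corollary.

\begin{proof}[Proof of Corollary \ref{cor-nest}]
If $\partial\Omega$ lies in the nonsingular zero set of a biharmonic
polynomial $u$, then $\partial_{\mathrm n}u$ has constant sign. For
$\rho\le\rho_*$, Proposition \ref{prop-H} and \eqref{eq-green} show that $u$
has no zeros in $\Omega$.

Let $\rho>\rho_*$. By Theorem \ref{thm-K}(c) and \eqref{eq-impl}, there is a
point $z_0\in\Omega$ such that $H(z_0,\cdot)$ is negative somewhere on
$\partial\Omega$. We choose a real polynomial $f$, positive on
$\partial\Omega$, with
\[
\int_{\partial\Omega}H(z_0,\cdot)f\,|\nabla\psi|\,\diff s<0.
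\]
The map $g\mapsto\Delta^2(\psi^2g)$ does not raise the degree of a polynomial,
and it is injective by uniqueness for the clamped plate. Hence it is
surjective, and $u=\psi(f+\psi g)$ is biharmonic for a suitable real
polynomial $g$. The factor $f+\psi g$ is positive on $\partial\Omega$, and it
is negative at $z_0$ by \eqref{eq-green}. Adding a small generic constant to
this factor keeps $u$ biharmonic and makes its zero set nonsingular. The zero
set then contains a loop inside $\Omega$.
\end{proof}

\section{Concluding remarks}

\subsection{The first eigenfunction}
By Theorem \ref{thm-main} and Jentzsch's theorem, the first eigenvalue of a
clamped elliptic plate with $\rho\le\rho_*$ is simple, with a positive
eigenfunction. The argument gives no information on the first eigenfunction
for $\rho>\rho_*$.

\subsection{Higher order and higher dimension}
Lemma \ref{lem-horn} depends on the fact that ellipses form a one-parameter
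family modulo similarities. It is natural to ask for the corresponding
thresholds for higher powers of the Laplacian, and for the region of
positivity among ellipsoids in space, where there are two shape parameters.
We have not determined these.

\begin{thebibliography}{99}

\bibitem{Bog} T. Boggio, \emph{Sulle funzioni di Green d'ordine $m$}.
Rend. Circ. Mat. Palermo \textbf{20} (1905), 97--135.

\bibitem{DS} A. Dall'Acqua, G. Sweers, \emph{The clamped-plate equation for
the lima\c con}. Ann. Mat. Pura Appl. \textbf{184} (2005), 361--374.

\bibitem{Duf} R. J. Duffin, \emph{On a question of Hadamard concerning
super-biharmonic functions}. J. Math. Physics \textbf{27} (1949), 253--258.

\bibitem{Gar} P. R. Garabedian, \emph{A partial differential equation arising
in conformal mapping}. Pacific J. Math. \textbf{1} (1951), 485--524.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau, G. Sweers, \emph{Polyharmonic
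boundary value problems}. Lecture Notes in Math. \textbf{1991}, Springer, 2010.

\bibitem{GKL} J. G\'omez-Serrano, R. Koirala, A. Logunov, \emph{Nested nodal
loops of biharmonic functions}. Preprint, 2026, arXiv:2605.18699.

\bibitem{GR} H.-Ch. Grunau, F. Robert, \emph{Positivity and almost positivity
of biharmonic Green's functions under Dirichlet boundary conditions}.
Arch. Ration. Mech. Anal. \textbf{195} (2010), 865--898.

\bibitem{GS} H.-Ch. Grunau, G. Sweers, \emph{Positivity for perturbations of
polyharmonic operators with Dirichlet boundary conditions in two dimensions}.
Math. Nachr. \textbf{179} (1996), 89--102.

\bibitem{Had} J. Hadamard, \emph{M\'emoire sur le probl\`eme d'analyse relatif
\`a l'\'equilibre des plaques \'elastiques encastr\'ees}. M\'emoires
pr\'esent\'es par divers savants \`a l'Acad\'emie des Sciences \textbf{33}
(1908).

\bibitem{Hed} H. Hedenmalm, \emph{A computation of Green functions for the
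weighted biharmonic operators $\Delta|z|^{-2\alpha}\Delta$, with $\alpha>-1$}.
Duke Math. J. \textbf{75} (1994), 51--78.

\bibitem{HJS} H. Hedenmalm, S. Jakobsson, S. Shimorin, \emph{A biharmonic
maximum principle for hyperbolic surfaces}. J. Reine Angew. Math.
\textbf{550} (2002), 25--75.

\bibitem{Kra} Ju. P. Krasovski\u\i, \emph{Isolation of singularities of the
Green's function}. Math. USSR Izv. \textbf{1} (1967), 935--966.

\bibitem{Loe} C. Loewner, \emph{On generation of solutions of the biharmonic
equation in the plane by conformal mappings}. Pacific J. Math. \textbf{3}
(1953), 417--436.

\bibitem{RG} H. Render, M. Ghergu, \emph{Positivity properties for the clamped
plate boundary problem on the ellipse and strip}. Math. Nachr. \textbf{285}
(2012), 1052--1062.

\bibitem{Riv} T. J. Rivlin, \emph{Chebyshev polynomials}. Second edition,
Wiley, 1990.

\bibitem{Sas} E. Sassone, \emph{Positivity for polyharmonic problems on
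domains close to a disk}. Ann. Mat. Pura Appl. \textbf{186} (2007), 419--432.

\bibitem{ST} H. S. Shapiro, M. Tegmark, \emph{An elementary proof that the
biharmonic Green function of an eccentric ellipse changes sign}. SIAM Rev.
\textbf{36} (1994), 99--101.

\end{thebibliography}

\end{document}
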